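\documentclass[10pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Herm}{\mathrm{Herm}_0}
\newcommand{\ud}{\mathrm{d}}
\allowdisplaybreaks

\title{Hypersurfaces whose small extrinsic balls have Euclidean volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

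\begin{document}
\maketitle

\begin{abstract}
Kowalski and Preiss proved that an $n$-uniform measure in $\RR^{n+1}$ is supported on a hyperplane or on a cylinder over the three-dimensional light cone. We show that their theorem has no local version when $n\geq 8$. There are algebraic cones in $\RR^9$, $\RR^{11}$ and $\RR^{15}$, of degrees $4$, $6$ and $4$, on which all small extrinsic balls around generic points have exactly the Euclidean volume. The last one consists of the singular trace-free Hermitian $4\times4$ matrices. We also prove that these are the only exceptional examples among the hypersurfaces obtained by rotating a hyperplane of a Cartan subalgebra of a compact Lie algebra.
\end{abstract}

{\footnotesize \tableofcontents}

\section{Introduction}

A nonzero Radon measure $\mu$ on a Euclidean space is called \emph{$n$-uniform} if
\begin{equation}\label{eq:uniform}
\mu(B_r(x))=\omega_n r^n
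\end{equation}
for all $x$ in its support and all $r>0$. Here $\omega_n$ is the volume of the unit ball of $\RR^n$. Up to normalization, such measures arise as tangent measures of measures that have a density, and they are central to Preiss's rectifiability theorem \cite{Preiss}. Preiss showed that they are flat for $n\leq2$. Non-flat $3$-uniform measures of high codimension were constructed by Nimer \cite{Nimer}. In codimension one there is a complete list.

\begin{theoremletter}[Kowalski--Preiss \cite{KP}]\label{thm:KP}
Up to a rigid motion, an $n$-uniform measure in $\RR^{n+1}$ is the Hausdorff measure $\HH^n$ on a hyperplane or, if $n\geq 3$, on $\{x_4^2=x_1^2+x_2^2+x_3^2\}\times\RR^{n-3}$.
\end{theoremletter}

The proof uses large radii to place the support in a quadric. For a smooth hypersurface, however, the condition at small radii is already very restrictive. We call an embedded hypersurface $M^n\subset\RR^{n+1}$, not necessarily complete, \emph{locally uniform} if every point has a neighborhood $U\subset M$ and a number $r_0>0$ such that
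$$\HH^n(M\cap B_r(x))=\omega_nr^n,\qquad \forall~x\in U,~0<r<r_0.$$
Let $A$ be the shape operator and $H=\mathrm{tr}A$. By \cite{KP} and Karp--Pinsky \cite{KarpPinsky},
\begin{equation}\label{eq:expansion}
\HH^n(M\cap B_r(x))=\omega_nr^n\Big(1+\frac{2|A|^2-H^2}{8(n+2)}\,r^2+O(r^3)\Big).
\end{equation}
So a locally uniform hypersurface satisfies $H^2=2|A|^2$. The higher coefficients give an infinite sequence of further equations for the single function that describes $M$ as a graph.

The known solutions are the open subsets of
\begin{equation}\label{eq:classical}
\RR^n,\qquad \Sp^2(\rho)\times\RR^{n-2},\qquad K_\theta\times\RR^{n-3},
\end{equation}
where $K_\theta=\{(a,t)\in\RR^3\times\RR:\ |a|=t\tan\theta,\ t>0\}$ is a cone of revolution with $0<\theta<\frac\pi2$. We call these examples \emph{classical}. They all lie in quadrics, and their shape operators have rank at most two. This leads to the local form of the Kowalski--Preiss problem.

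\begin{question}
Is every connected locally uniform hypersurface classical? Is it at least contained in a quadric?
\end{question}

By \eqref{eq:expansion}, the answer is yes for $n=2$, where the first equation says that $M$ is umbilical. It is also yes for minimal hypersurfaces. We know of no answer for general $n$ in the literature. In this paper we show that both parts have a negative answer.

Let $\Herm(k)\cong\RR^{k^2-1}$ be the space of trace-free Hermitian $k\times k$ matrices, with the norm $|X|^2=\mathrm{tr}X^2$. Consider the cones
\begin{align*}
Z_1&=\{(a,b,c)\in\RR^3\times\RR^3\times\RR^3:\ |a|\pm|b|\pm|c|=0\text{ for some signs}\}\subset\RR^9,\\
Z_2&=\{(X,c)\in\Herm(3)\times\RR^3:\ \det(3X^2-|c|^2I)=0\}\subset\RR^{11},\\
Z_3&=\{X\in\Herm(4):\ \det X=0\}\subset\RR^{15}.
\end{align*}
Let $M_i\subset Z_i$ be the following open dense subsets. In $M_1$ the vectors $a,b,c$ are nonzero. In $M_2$ the matrix $X$ is invertible and has simple eigenvalues. In $M_3$ the matrix $X$ has simple eigenvalues.

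\begin{theorem}\label{thm:main}
The sets $M_1^8$, $M_2^{10}$ and $M_3^{14}$ are real analytic, locally uniform hypersurfaces. Their shape operators have rank six. No nonempty open subset of $M_i$ is a piece of a cylinder, or lies in an algebraic hypersurface of degree less than four.

Consequently, for every $n\geq8$ there is a connected locally uniform hypersurface of $\RR^{n+1}$ that is not contained in any quadric.
\end{theorem}

\begin{remark}
The closed cones $Z_i$ do not carry uniform measures, in accordance with Theorem \ref{thm:KP}. For instance, $Z_1$ has density $\frac43$ at the points where $a=0$ and $|b|=|c|>0$.
\end{remark}

\begin{remark}
The hypersurfaces $M_i$ are incomplete, as are the cones $K_\theta$. We do not address the classification of locally uniform hypersurfaces that are closed subsets of $\RR^{n+1}$. The Question also remains open for $3\leq n\leq7$.
\end{remark}

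The difficulty is to satisfy infinitely many equations at once. We work in a class of hypersurfaces for which the first equation implies all the others. Let $G$ be a compact connected Lie group whose Lie algebra $\fg$ carries an invariant inner product. Let $\ft\subset\fg$ be a maximal abelian subalgebra, $C\subset\ft$ an open Weyl chamber, and $\varpi$ the product of the positive roots. For an affine hyperplane $P\subset\ft$ that meets $C$, put
$$M_P:=\mathrm{Ad}(G)(P\cap C)\subset\fg.$$

\begin{theorem}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}[(1)]
\item $M_P$ is locally uniform;
\item $H^2=2|A|^2$ on $M_P$;
\item the restriction of $\varpi$ to $P$ is harmonic.
\end{enumerate}
\end{theorem}

The proof rests on Harish-Chandra's formula \cite{HC} for integrals over adjoint orbits. It shows that the distribution of a height function near its maximum is exactly that of the quadratic model, a phenomenon explained in general by Duistermaat and Heckman \cite{DH}. For $\fg=\mathfrak{so}(3)$ this is Archimedes' theorem on spherical caps.

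Condition (3) is seldom satisfied, and we determine all its solutions.

\begin{theorem}\label{thm:classification}
The hypersurface $M_P$ is locally uniform if and only if it is classical or, up to a rigid motion, is contained in $Z_i\times\RR^l$ for some $i\in\{1,2,3\}$, where $l=\dim M_P-\dim Z_i\geq0$.
\end{theorem}

In Section \ref{Sect:orbits} we compute the volume of extrinsic balls in an adjoint orbit. Theorems \ref{thm:criterion} and \ref{thm:main} are proved in Section \ref{Sect:cones}. Section \ref{Sect:classification} contains the proof of Theorem \ref{thm:classification}, where the Sylvester--Gallai theorem reduces the problem to root systems of rank three. The appendix gives the corresponding examples in round spheres.

\section{Extrinsic balls in adjoint orbits}\label{Sect:orbits}

We first fix notation and recall some standard facts; see \cite[Chapter 3]{DK}. Write $gy$ for $\mathrm{Ad}(g)y$. Let $\Phi$ be the set of roots that are positive on $C$, regarded as real linear forms on $\ft$, and let $N=|\Phi|$. We assume $N\geq1$, since otherwise $M_P$ is a hyperplane. Let $W$ be the Weyl group and $\epsilon$ its sign character. There is an orthogonal decomposition
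$$\fg=\ft\oplus\bigoplus_{\alpha\in\Phi}\fm_\alpha,\qquad \dim\fm_\alpha=2.$$
For $\xi\in\ft$, the map $\mathrm{ad}\,\xi$ acts on $\fm_\alpha$ as $\alpha(\xi)$ times a fixed rotation by a right angle.

Let $T=\exp\ft$. The map $(gT,y)\mapsto gy$ is a real analytic diffeomorphism from $G/T\times C$ onto an open dense subset of $\fg$. For $y\in C$, the orbit $Gy$ has dimension $2N$, and its normal space at $y$ is $\ft$. For $x,y\in C$, the point $y$ is the unique point of $Gy$ nearest to $x$.

Every $W$-anti-invariant polynomial on $\ft$ is divisible by $\varpi=\prod_{\alpha\in\Phi}\alpha$. Since $\Delta_\ft\varpi$ is anti-invariant and has lower degree, we have
\begin{equation}\label{eq:harmonic}
\Delta_\ft\varpi=0.
\end{equation}

Fix $y\in C$ and $\xi\in\ft$. The derivative at $y$ of the normal field $gy\mapsto g\xi$ sends $[v,y]$ to $[v,\xi]$. Hence it equals
\begin{equation}\label{eq:shape}
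\frac{\alpha(\xi)}{\alpha(y)}\,\mathrm{Id}\qquad\text{on }\fm_\alpha.
\end{equation}

\begin{theoremletter}[Harish-Chandra \cite{HC}]\label{thm:HC}
There is a constant $c>0$ such that, for all $x,y\in C$ and $s>0$,
$$\int_Ge^{s\langle x,gy\rangle}\ud g=\frac{c}{s^N\varpi(x)\varpi(y)}\sum_{w\in W}\epsilon(w)e^{s\langle x,wy\rangle}.$$
\end{theoremletter}

The formula is usually stated for semisimple $\fg$. The center contributes the same exponential factor to both sides.

\begin{proposition}\label{prop:orbit}
For $x,y\in C$ and $r>0$,
\begin{equation}\label{eq:orbit}
\HH^{2N}(Gy\cap B_r(x))=\omega_{2N}\,\frac{\varpi(y)}{\varpi(x)}\sum_{w\in W}\epsilon(w)\big(r^2-|x-wy|^2\big)_+^N.
\end{equation}
\end{proposition}

\begin{proof}
The measure $\HH^{2N}$ on $Gy$ is a multiple of the image of Haar measure, and $|Y|=|y|$ on $Gy$. Theorem \ref{thm:HC} therefore gives
\begin{equation}\label{eq:gauss}
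\int_{Gy}e^{-s|x-Y|^2}\ud\HH^{2N}(Y)=\frac{K}{s^N}\sum_{w\in W}\epsilon(w)e^{-s|x-wy|^2},
\end{equation}
where $K=K(x,y)$ does not depend on $s$.

To find $K$, let $v=\sum_\alpha v_\alpha$ be normal coordinates on $Gy$ at $y$. By \eqref{eq:shape} with $\xi=x$, the Hessian of $Y\mapsto\langle x,Y\rangle$ at $y$ is $-\alpha(x)/\alpha(y)$ on $\fm_\alpha$. Thus
$$|x-Y|^2=|x-y|^2+\sum_{\alpha\in\Phi}\frac{\alpha(x)}{\alpha(y)}|v_\alpha|^2+O(|v|^3).$$
Multiply \eqref{eq:gauss} by $s^Ne^{s|x-y|^2}$ and let $s\to\infty$. Since $y$ is the unique nearest point, Laplace's method yields $K=\pi^N\varpi(y)/\varpi(x)$.

As $\omega_{2N}=\pi^N/N!$, for every $u_0\geq0$ we have
$$\int_0^\infty e^{-su}\,\ud\big[\omega_{2N}(u-u_0)_+^N\big]=\frac{\pi^N}{s^N}e^{-su_0}.$$
So the two sides of \eqref{eq:orbit}, as functions of $u=r^2$, have the same Laplace--Stieltjes transform. Both vanish at $u=0$, hence they are equal.
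\end{proof}

\section{Invariant hypersurfaces and the three cones}\label{Sect:cones}

Let $P\subset\ft$ be an affine hyperplane that meets $C$, with unit normal $\nu$, and put $d=\dim P$. Then $M_P\cong G/T\times(P\cap C)$ is a connected, embedded, real analytic hypersurface of dimension $n=d+2N$. Its unit normal at $gx$ is $g\nu$. By \eqref{eq:shape}, its principal curvatures at $x\in P\cap C$ are $0$ in the directions of $P$, and
\begin{equation}\label{eq:k}
k_\alpha(x):=\frac{\alpha(\nu)}{\alpha(x)}\qquad\text{on }\fm_\alpha.
\end{equation}
We call a root $\alpha$ \emph{active} if $\alpha(\nu)\neq0$. Let $\Phi_\nu$ be the set of active positive roots, and let $m=|\Phi_\nu|$. The shape operator then has rank $2m$.

Denote by $\sigma_j(k)$ the $j$-th elementary symmetric function of the $k_\alpha$, $\alpha\in\Phi$, each counted once. Then
\begin{equation}\label{eq:HA}
H^2-2|A|^2=4\Big(\sum_\alpha k_\alpha\Big)^2-4\sum_\alpha k_\alpha^2=8\sigma_2(k).
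\end{equation}
For $x\in P$ we write
\begin{equation}\label{eq:pj}
\varpi(x+s\nu)=\sum_{j=0}^m s^jp_j(x),\qquad p_j=\varpi\,\sigma_j(k).
\end{equation}
The $p_j$ are polynomials on $P$, and we set $p_j=0$ for $j>m$. By \eqref{eq:harmonic},
\begin{equation}\label{eq:recursion}
\Delta_Pp_j=-(j+1)(j+2)\,p_{j+2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:criterion}.]
The implication (1)$\Rightarrow$(2) follows from \eqref{eq:expansion}. By \eqref{eq:HA} and \eqref{eq:recursion}, on $P\cap C$ we have
$$\Delta_P\varpi=-2\varpi\,\sigma_2(k)=-\tfrac14\,\varpi\,(H^2-2|A|^2).$$
The left side is a polynomial on $P$, so (2) and (3) are equivalent.

Now assume (3). By invariance it suffices to consider balls centered at points $x\in P\cap C$. Let $r<\mathrm{dist}(x,\partial C)$. Since the orbits are orthogonal to $\ft$,
$$\HH^n(M_P\cap B_r(x))=\int_{P\cap C}\HH^{2N}(Gy\cap B_r(x))\,\ud\HH^d(y).$$
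For $y\in C$ and $w\neq1$, the point $wy$ lies outside $C$, so $|x-wy|>r$. Hence only the term $w=1$ of \eqref{eq:orbit} survives. Also $P\cap B_r(x)\subset C$. Therefore
\begin{equation}\label{eq:volume}
\HH^n(M_P\cap B_r(x))=\frac{\omega_{2N}}{\varpi(x)}\int_P\varpi(y)\big(r^2-|x-y|^2\big)_+^N\ud\HH^d(y).
\end{equation}
The weight in the integral is radial about $x$, and $\varpi$ is harmonic on $P$. By the mean value property, we may replace $\varpi(y)$ by $\varpi(x)$. This gives
$$\HH^n(M_P\cap B_r(x))=\omega_{2N}\int_{\RR^d}\big(r^2-|y|^2\big)_+^N\ud y=\omega_nr^n,$$
where the last step is Fubini's theorem for the ball in $\RR^d\times\RR^{2N}$.
\end{proof}

When there are exactly three active roots, the condition becomes linear.

\begin{lemma}\label{lem:three}
Suppose that $m=3$. Then $M_P$ is locally uniform if and only if the linear form
$$L:=\sum_{\alpha\in\Phi_\nu}\frac{\alpha}{\alpha(\nu)}$$
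vanishes on $P$.
\end{lemma}

\begin{proof}
For three nonzero numbers we have $\sigma_2(k)=k_1k_2k_3\,(k_1^{-1}+k_2^{-1}+k_3^{-1})$. Now apply \eqref{eq:k}, \eqref{eq:HA} and Theorem \ref{thm:criterion}.
\end{proof}

This criterion is unaffected if $\nu$, or any root, is multiplied by a nonzero constant. It is also invariant under $W$.

\begin{proof}[Proof of Theorem \ref{thm:main}.]
We identify $\RR^3$ with $\mathfrak{so}(3)$. Then $\ft$ is a line, and the root is a multiple of the coordinate on that line. We identify $\Herm(k)$ with $\mathfrak{su}(k)$ by multiplication by $\sqrt{-1}$. Then $\ft=\{\lambda\in\RR^k:\sum_j\lambda_j=0\}$, and the roots are the $\lambda_i-\lambda_j$. Put $\mathbf 1=(1,\dots,1)$.

In each case $Z_i=\mathrm{Ad}(G)P_i$ for a plane $P_i$ in a three-dimensional space $\ft$. We list the planes together with a normal vector $\nu$, not of unit length.
\begin{enumerate}[(1)]
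\item For $Z_1$, take coordinates $(x_1,x_2,x_3)$ on $\ft$. Then $P_1=\{x_1+x_2=x_3\}$ and $\nu=(1,1,-1)$. The active roots are $x_1,x_2,x_3$, and
$$L=x_1+x_2-x_3.$$
\item For $Z_2$, take coordinates $(\lambda,z)$ on $\ft$. Then $P_2=\{\sqrt3\,\lambda_1=z\}$ and $\nu=\big(\sqrt3\,(e_1-\frac13\mathbf 1),-1\big)$. The active roots are $\lambda_1-\lambda_2$, $\lambda_1-\lambda_3$ and $z$, and
$$L=\frac{(\lambda_1-\lambda_2)+(\lambda_1-\lambda_3)}{\sqrt3}-z=\sqrt3\,\lambda_1-z.$$
\item For $Z_3$, we have $P_3=\{\lambda_1=0\}$ and $\nu=e_1-\frac14\mathbf 1$. The active roots are $\lambda_1-\lambda_j$ for $j=2,3,4$, and
$$L=\sum_{j=2}^4(\lambda_1-\lambda_j)=4\lambda_1.$$
\end{enumerate}
In all three cases $m=3$ and $L$ vanishes on $P_i$.

The set $Z_i\cap\ft$ is the union of the planes $wP_i$, of which there are $4$, $6$ and $4$ respectively. By definition, every point of $M_i$ is conjugate to a point of $C$ that lies on exactly one plane $P=wP_i$. For $i=2$, this uses that the $\lambda_j^2$ are distinct when the $\lambda_j$ are distinct, nonzero and of sum zero. Near such a point, $Z_i$ and $M_i$ coincide with $M_P$. So $M_i$ is a real analytic hypersurface whose shape operator has rank six, and it is locally uniform by Lemma \ref{lem:three}.

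Next we bound the degree. Since $M_P$ is connected and analytic, a polynomial that vanishes on an open subset of $M_P$ vanishes on all of $M_P$. These polynomials form a nonzero prime ideal. It has height one because $M_P$ is a hypersurface, so it has a single generator $F$. The compact connected group $G$ preserves the ideal and hence the real line $\RR F$, so it fixes $F$. Every orbit meets $\ft$, so $F|_\ft$ is not identically zero. It vanishes on all the planes $wP_i$, and therefore $\deg F\geq4$.

Suppose that an open subset of $M_P$ were a piece of a cylinder. By analyticity, all the normals $g\nu$ would be orthogonal to a fixed nonzero vector. But their span is an ideal of $\fg$ containing $\nu$. In our three cases $\fg$ is semisimple and $\nu$ has a nonzero component in every simple factor. So the span is all of $\fg$, a contradiction.

Finally, by Fubini's theorem the product of a locally uniform hypersurface with $\RR^l$ is locally uniform. Any component of $M_1\times\RR^{n-8}$ therefore proves the last assertion.
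\end{proof}

\begin{example}
For $Z_1$, formula \eqref{eq:volume} can be checked without Lie theory. Let $a\in\RR^3$ have length $x>0$. By Archimedes' theorem, for $0\leq u\leq4xy$ the set
$$\big\{a'\in\Sp^2(y):\ |a-a'|^2<(x-y)^2+u\big\}$$
has area $\pi u\,y/x$. This is $y/x$ times the area of a disc of radius $\sqrt u$. Taking the product of three spheres gives \eqref{eq:volume} with $\varpi=y_1y_2y_3$. On the plane $y_1+y_2=y_3$, the three lines $y_j=0$ meet at angles of $\frac\pi3$. So in suitable polar coordinates $\varpi$ is a multiple of the harmonic function $\rho^3\sin3\theta$.
\end{example}

\section{Harmonic restrictions of the product of the roots}\label{Sect:classification}

We keep the notation of Section \ref{Sect:cones} and identify linear forms with vectors. We use the Sylvester--Gallai theorem in the following form; see \cite{BM}. The statement in higher dimensions follows from the planar one by a generic projection.

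\begin{theoremletter}\label{thm:SG}
Let $S$ be a finite subset of a real projective space. If the line through any two points of $S$ contains a third point of $S$, then $S$ lies on a line.
\end{theoremletter}

\begin{lemma}\label{lem:span}
If an irreducible component of the root system contains an active root, then it is spanned by its active roots.
\end{lemma}

\begin{proof}
Let $V$ be the span of the active roots of the component. Suppose that an inactive root $\beta$ is not orthogonal to some active root $\alpha\in V$. The reflection in $\beta$ sends $\alpha$ to an active root $\alpha-c\beta$ with $c\neq0$, so $\beta\in V$. Thus every root of the component lies in $V$ or in $V^\perp$. The assertion follows from irreducibility.
\end{proof}

Write $\fg=\fg'\oplus\fz\oplus\fg''$. Here $\fz$ is the center, $\fg'$ is the sum of the simple ideals that have an active root, and $\fg''$ is the sum of the other simple ideals. Put $\ft'=\ft\cap\fg'$. Then $\nu\in\ft'\oplus\fz$, and $M_P$ is an open subset of the product of $\fg''$ with a hypersurface of the same type in $\fg'\oplus\fz$. By Lemma \ref{lem:span}, the active roots span $\ft'$.

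\begin{proposition}\label{prop:rank}
Suppose that $M_P$ is locally uniform and $m\geq2$. Then
\begin{enumerate}[(i)]
\item $P=\nu^\perp$ and $\nu\in\ft'$;
\item $m$ is odd;
\item $\dim\ft'=3$;
\item if $\fg'$ has $N'$ positive roots, their kernels cut the plane $P\cap\ft'$ in $N'$ distinct lines, and consecutive lines make the angle $\pi/N'$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{thm:criterion} and \eqref{eq:HA}, the polynomial
$$q:=\sigma_2(k)\prod_{\gamma\in\Phi_\nu}\gamma=\sum_{\{\alpha,\beta\}\subset\Phi_\nu}\alpha(\nu)\beta(\nu)\prod_{\gamma\in\Phi_\nu\setminus\{\alpha,\beta\}}\gamma$$
vanishes on $P$, where the sum is over two-element subsets. It is not zero, because $q(\nu)=\binom m2\prod_{\gamma\in\Phi_\nu}\gamma(\nu)$. So the affine function that defines $P$ divides $q$. Now $q$ is homogeneous and depends only on the $\ft'$-component, and the same is then true of its factors. This proves (i).

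The condition $\sigma_2(k)=0$ involves only the active roots. We may therefore assume from now on that $\fg=\fg'$.

Since $p_2=0$, formula \eqref{eq:recursion} gives $p_j=0$ for all even $j\geq2$. On the other hand $p_m=\varpi\prod_{\alpha\in\Phi_\nu}k_\alpha$ is not zero. This proves (ii), and in particular $m\geq3$.

A nonzero harmonic polynomial cannot vanish to second order on a hyperplane. Since $\varpi|_P$ is harmonic and nonzero, the restrictions $\bar\alpha=\alpha|_P$ of the positive roots are pairwise non-proportional. So the active roots define $m$ distinct points of the projective space of $P^*$.

Suppose that the line through two of these points, $\bar\alpha$ and $\bar\beta$, contains no third one. Then no other active positive root vanishes identically on the subspace $Y=P\cap\ker\alpha\cap\ker\beta$. Every term of $q$ except one contains the factor $\alpha$ or $\beta$. Hence
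$$q|_Y=\alpha(\nu)\beta(\nu)\prod_{\gamma\in\Phi_\nu\setminus\{\alpha,\beta\}}\gamma|_Y\not\equiv0,$$
which contradicts $q|_P=0$. By Theorem \ref{thm:SG}, the $m$ points lie on a line. They span $P^*$, because the active roots span $\ft$. Thus $\dim P=2$, which is (iii).

Finally, a nonzero homogeneous harmonic polynomial of degree $N'$ on a plane is a multiple of $\rho^{N'}\sin N'(\theta-\theta_0)$. This proves (iv).
\end{proof}

The next lemma will exclude all root systems with two root lengths in one component.

\begin{lemma}\label{lem:crossratio}
Let $l$ be odd. Among the $l$ lines through the origin of $\RR^2$ with directions $j\pi/l$, no four have cross-ratio $-1$.
\end{lemma}

\begin{proof}
The map $\tan\theta\mapsto e^{2\sqrt{-1}\,\theta}$ is a M\"obius transformation, and it sends the slopes of our lines to the $l$-th roots of unity. Four lines with cross-ratio $-1$ would give distinct $l$-th roots of unity with
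\begin{equation}\label{eq:units}
(z_1+z_2)(z_3+z_4)=2(z_1z_2+z_3z_4).
\end{equation}
Since $l$ is odd, the product of $1+\zeta$ over all $l$-th roots of unity $\zeta\neq1$ equals $1$. So the left side of \eqref{eq:units} is a unit in the ring of algebraic integers. The right side is divisible by $2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}.]
If $M_P$ is classical or is contained in $Z_i\times\RR^l$, then $H^2=2|A|^2$ on a dense subset of $M_P$, hence everywhere. So $M_P$ is locally uniform by Theorem \ref{thm:criterion}.

Conversely, assume that $M_P$ is locally uniform. If $m=0$, then $\nu\in\fz$ and $M_P$ lies in a hyperplane. If $m=1$, then $\fg'\cong\RR^3$ by Lemma \ref{lem:span}. In this case $M_P$ is given by an equation
$$|a|=c+\langle v,z\rangle,\qquad a\in\fg',\ z\in\fz,$$
with constants $c\in\RR$ and $v\in\fz$. It is an open subset of $\Sp^2(c)\times\RR^{n-2}$ when $v=0$, and of a copy of $K_\theta\times\RR^{n-3}$ when $v\neq0$.

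Now let $m\geq2$. By Proposition \ref{prop:rank}, after splitting off a Euclidean factor we may assume that $\fg=\fg'$ has rank three and that $P=\nu^\perp$. The root system is one of
$$A_1^3,\quad A_2\times A_1,\quad A_3,\quad B_2\times A_1,\quad G_2\times A_1,\quad B_3,\quad C_3.$$

In the last four cases $N=5,7,9,9$ respectively. Each of these systems contains $B_2$ or $G_2$. So it contains four roots proportional to $\alpha$, $\beta$, $\alpha+c\beta$ and $\alpha-c\beta$ for some $c\neq0$. Their kernels cut $P$ in four distinct lines with cross-ratio $-1$. This contradicts Proposition \ref{prop:rank}(iv) and Lemma \ref{lem:crossratio}.

Three cases remain. The invariant inner product on a simple ideal is unique up to a constant factor, so by a linear isometry we may use the models from the proof of Theorem \ref{thm:main}. Recall that $m$ is odd and at least three.

\begin{enumerate}[(1)]
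\item For $A_1^3$ we have $m=3$ and $L=\sum_jx_j/\nu_j$. By Lemma \ref{lem:three}, this form is proportional to $\sum_j\nu_jx_j$. So $\nu_1^2=\nu_2^2=\nu_3^2$, and $M_P\subset Z_1$.

\item For $A_2\times A_1$ we again have $m=3$. The root $z$ of $A_1$ is active by the definition of $\fg'$. So exactly one positive root of $A_2$ is inactive, and after relabeling it is $\lambda_2-\lambda_3$. Then $\nu$ is proportional to $(e_1-\frac13\mathbf 1,t)$ with $t\neq0$. We get $P=\{\lambda_1+tz=0\}$, and $L$ is proportional to $3\lambda_1+z/t$. Lemma \ref{lem:three} gives $t^2=\frac13$, and so $M_P\subset Z_2$.

\item For $A_3$ we have $m=3$ or $m=5$. If $m=3$, then three of the four coordinates of $\nu$ coincide. Hence $P=\{\lambda_j=0\}$ for some $j$, and $M_P\subset Z_3$.

Suppose that $m=5$. After relabeling, the only inactive roots are $\pm\beta$ with $\beta=e_1-e_2$. Thus $\beta\in P$ and $|\beta|=\sqrt2$. The four roots
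$$e_1-e_3,\quad e_1-e_4,\quad e_2-e_3,\quad e_2-e_4$$
have inner product $\pm1$ with $\beta$. They are active, so their orthogonal projections to $P$ have length less than $\sqrt2$. Each of these projections therefore makes an angle less than $\frac\pi3$ with the line $\RR\beta$. By Proposition \ref{prop:rank}(iv), the projections of the six positive roots span six distinct lines at consecutive angles $\frac\pi6$. Apart from $\RR\beta$ itself, only two of these lines make an angle less than $\frac\pi3$ with $\RR\beta$. This is a contradiction.
\end{enumerate}
The proof is complete.
\end{proof}

\appendix

\section{Hypersurfaces of spheres}

The links of our cones show that the volumes of small extrinsic balls do not locally characterize the equator of a round sphere either.

\begin{proposition}
Let $M^n$ be one of $M_1,M_2,M_3$, and let $\Lambda=M\cap\Sp^n$. For $x\in\Lambda$, let $v(\phi)$ be the volume of the part of $\Lambda$ at spherical distance less than $\phi$ from $x$. Let $v_0(\phi)$ be the volume of a geodesic ball of radius $\phi$ in $\Sp^{n-1}$. Then $v(\phi)=v_0(\phi)$ for all small $\phi$.
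\end{proposition}

\begin{proof}
The squared spherical distance from $x$ is an analytic function on $\Lambda$ near $x$, with a nondegenerate minimum at $x$. By the analytic Morse lemma, $v$ extends analytically across $\phi=0$. So does $v_0$.

Let $r<1$. A ray from the origin that makes an angle $\phi<\arcsin r$ with $x$ meets $B_r(x)$ between the radii
$$\rho_\pm=\cos\phi\pm\sqrt{r^2-\sin^2\phi},$$
and all other rays miss $B_r(x)$. We compare $M$ with a hyperplane through $0$ and $x$. For small $r$, Theorem \ref{thm:main} gives
$$0=\HH^n(M\cap B_r(x))-\omega_nr^n=\int_0^{\arcsin r}\frac{\rho_+^n-\rho_-^n}{n}\,(v-v_0)'(\phi)\,\ud\phi.$$
If the analytic function $(v-v_0)'$ did not vanish identically near $0$, it would have a strict sign on some interval $(0,\delta)$. The integral would then be nonzero for small $r$. Since $v(0)=v_0(0)=0$, the proposition follows.
\end{proof}

\end{document}
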